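\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Polyatomic Boltzmann equation with large oscillations]{A short proof of global stability for the polyatomic Boltzmann equation with large oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation for a polyatomic gas on the torus. Ko and Son proved that initial data with bounded weighted $L^\infty$ norm and small relative entropy give rise to a unique global mild solution, which tends to the Maxwellian exponentially fast. We give a short proof of this theorem. It uses no explicit kernel for the linearized operator, no double Duhamel iteration, no $H$-theorem and no small-data theory. The key point is that the four Borgnakke--Larsen parameters are coordinates for the state of one outgoing molecule, so that the gain term is controlled by the Cauchy--Schwarz inequality.
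\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textit{The Boltzmann equation} describes a dilute gas through the distribution of its molecules. A polyatomic molecule also stores energy in rotation and vibration. In the model of Borgnakke and Larsen \cite{BL}, developed by Bourgat, Desvillettes, Le Tallec and Perthame \cite{BDLP}, this energy is a continuous variable $I>0$. The state of a molecule with velocity $v$ is then $z=(v,I)\in Z:=\R^3\times\R_+$, and the distribution $F(t,x,z)\ge0$, with $x\in\T^3$, solves
\begin{equation}\label{BE}
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,z)=F_0(x,z).
\end{equation}
Two molecules $z,z_*$ have energy $\Phi:=\frac14|v-v_*|^2+I+I_*$ in their center of mass frame. A collision redistributes this energy according to parameters $(\omega,R,r)\in\Sp^2\times(0,1)^2$:
\begin{equation}\label{coll}
\begin{aligned}
v'&=\frac{v+v_*}{2}+\sqrt{R\Phi}\,\omega, & I'&=r(1-R)\Phi,\\
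v'_*&=\frac{v+v_*}{2}-\sqrt{R\Phi}\,\omega, & I'_*&=(1-r)(1-R)\Phi.
\end{aligned}
\end{equation}
It preserves the sum of the velocities and the sum of the energies $|v|^2/2+I$. Fix $\delta\ge2$, $\alpha\in[0,2)$ and $C_B>0$. The collision operator is
\begin{equation}\label{Q}
Q(F,G):=\int B\left[\Big(\frac{II_*}{I'I'_*}\Big)^{\delta/2-1}F'G'_*-FG_*\right]d\mu\,dz_*=Q_+(F,G)-Q_-(F,G),
\end{equation}
where $F'=F(z')$, $G_*=G(z_*)$, $G'_*=G(z'_*)$, and
\[
B:=C_B\Phi^{1-\alpha/2},\qquad d\mu:=(r(1-r))^{\delta/2-1}(1-R)^{\delta-1}R^{1/2}\,d\omega\,dR\,dr .
\]
The global Maxwellian is $M(z):=c_\delta I^{\delta/2-1}e^{-|v|^2/2-I}$, with $c_\delta$ chosen so that $\int_ZM\,dz=1$. The entropy relative to $M$ is
\[
\cE(F):=\int_{\T^3\times Z}\Big(\frac FM\ln\frac FM-\frac FM+1\Big)M\,dx\,dz .
\]

For a monatomic gas, global solutions near a Maxwellian go back to Ukai \cite{Ukai}, and the $L^2$--$L^\infty$ method for bounded solutions is due to Guo \cite{Guo}. Duan, Huang, Wang and Yang \cite{DHWY} allowed a large amplitude when the relative entropy and the $L^1_xL^\infty_v$ norm are small. In bounded domains, Duan and Wang \cite{DW} required smallness only in $L^2$, and Duan, Ko and Lee \cite{DKL} only in relative entropy.

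For the polyatomic model, the linearized operator was analyzed by Bernhoff \cite{Be} and by Brull, Shahine and Thieullen \cite{BST}. Duan and Li \cite{DL} proved global existence and exponential decay for small weighted $L^\infty$ perturbations. Ko and Son \cite{KS} extended this to large perturbations with small relative entropy. They estimate the gain term through a kernel representation and bound the nonlinear collision frequency from below after a waiting time. A double Duhamel iteration with several truncations then shows that the solution becomes small, and the theorem of \cite{DL} takes over. Recent work on mixtures \cite{KLS} and on soft potentials \cite{KK} follows a similar plan.

The purpose of this paper is to prove the theorem of Ko and Son by a direct argument. No result of \cite{KS} or \cite{DL} is used. We quote only two classical properties of the model, which can be found in \cite{BDLP,Be}.
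\begin{enumerate}
\item[(P1)] \textit{Microreversibility.} Regard $d\Lambda:=BMM_*\,d\mu\,dz_*dz$ as a measure on quadruples $(z,z_*,z',z'_*)$. It is invariant under each of the exchanges $z\leftrightarrow z_*$, $z'\leftrightarrow z'_*$ and $(z,z_*)\leftrightarrow(z',z'_*)$.
\item[(P2)] \textit{Collision invariants.} The measurable functions satisfying $\phi+\phi_*=\phi'+\phi'_*$ for $\Lambda$-almost every collision are the linear combinations of $1,v_1,v_2,v_3$ and $|v|^2/2+I$.
\end{enumerate}

We write $F=M+\sqrt Mf$ and set
\[
\Gamma_+(f,g):=\frac{Q_+(\sqrt Mf,\sqrt Mg)}{\sqrt M},\qquad
\ell(g):=\int B\sqrt{M_*}\,g_*\,d\mu\,dz_*,\qquad \nu:=\ell(\sqrt M).
\]
The substitution $(\omega,r)\mapsto(-\omega,1-r)$ shows that $\Gamma_+(f,g)=\Gamma_+(g,f)$. Equation \eqref{BE} becomes
\begin{equation}\label{PE}
\p_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),
\end{equation}
where
\[
L:=\nu-K,\qquad Kf:=2\Gamma_+(f,\sqrt M)-\sqrt M\,\ell(f),\qquad \Gamma(f,f):=\Gamma_+(f,f)-f\,\ell(f).
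\]
As in \cite{DW,KS}, we also use the form in which the whole loss term is on the left:
\begin{equation}\label{RE}
\p_tf+v\cdot\nabla_xf+\cR(f)f=Kf+\Gamma_+(f,f),\qquad \cR(f):=\nu+\ell(f)=\int BF_*\,d\mu\,dz_* .
\end{equation}

\subsection{Main result and scheme of the proof}
Let
\[
\br z:=1+|v|+\sqrt I,\qquad w(z):=\br z^\beta,\qquad \beta>7 .
\]
A \textit{mild solution} is a function $f$ such that $\|wf(t)\|_{L^\infty}$ is bounded on bounded time intervals and
\begin{equation}\label{mild}
f(t,x,z)=e^{-\nu t}f_0(x-tv,z)+\int_0^te^{-\nu\tau}\big[Kf+\Gamma(f,f)\big](t-\tau,x-\tau v,z)\,d\tau .
\end{equation}
Equivalently, \eqref{PE} or \eqref{RE} holds along almost every characteristic.

\begin{theorem}[{Ko and Son \cite[Theorem 1.1]{KS}}]\label{main}
There are constants $C,\vartheta>0$ with the following property. For every $M_0>0$ there is $\varepsilon=\varepsilon(M_0)>0$ such that, if $F_0=M+\sqrt Mf_0\ge0$ satisfies
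\begin{equation}\label{laws}
\int_{\T^3\times Z}(F_0-M)\Big(1,\;v,\;\frac{|v|^2}2+I\Big)\,dx\,dz=0
\end{equation}
and
\[
\|wf_0\|_{L^\infty}\le M_0,\qquad \cE(F_0)\le\varepsilon,
\]
then \eqref{BE} has a unique global mild solution $F=M+\sqrt Mf$. Moreover $F\ge0$, and
\[
\|wf(t)\|_{L^\infty}\le CM_0e^{CM_0}e^{-\vartheta t}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The proof starts from a count of dimensions. For fixed $z$ and $z_*$, a collision has four parameters, and the outgoing state $z'$ has four coordinates. The map from the former to the latter is one-to-one, with an explicit Jacobian. Hence the integral over $(\omega,R,r)$ in the gain term is already an integral over $z'$, and the Cauchy--Schwarz inequality bounds it (Lemma \ref{gain}). The bounds we need on $K$ are consequences. The Jacobian computation is the standard one that links the two forms of the collision operator in \cite{Be}. This use of it is special to polyatomic gases, since a monatomic collision confines $v'$ to a sphere.

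We then make one bootstrap assumption, $\|wf(t)\|_{L^\infty}\le\bar Me^{-\vartheta t}$, and improve it by passing through three norms:
\[
L^2_{x,z}\quad\longrightarrow\quad L^\infty_xL^2_z\quad\longrightarrow\quad\text{weighted }L^\infty_{x,z}.
\]
\begin{enumerate}
\item The entropy is used only at $t=0$, to make $\|f_0\|_{L^2}$ small. Linear decay and Gr\"onwall's inequality then keep $\|f(t)\|_{L^2}$ small and exponentially decaying.
\item One application of \eqref{mild} gives $\|f(t,x,\cdot)\|_{L^2_z}\le CM_0e^{-\vartheta t}$ for almost every $x$. This bound no longer contains $\bar M$.
\item Given this bound, \eqref{RE} yields a \textit{linear} inequality for $\|wf(t)\|_{L^\infty}$, whose large coefficients are integrable in time.
\end{enumerate}
The same estimates apply at all times, so there is no waiting time and no separate small-data stage.

Several ideas come from earlier work. The change of variables $y=x-\tau v$ and an intermediate norm, bounded in $x$ and integrated in $v$, are taken from \cite{Guo,DHWY}. Bounds on the gain term by the product of an $L^\infty$ norm and an $L^2$ norm appear in \cite{DW,KS}, and smallness in $L^2$ is propagated by Gr\"onwall's inequality in \cite{DW}. The linear $L^2$ decay and the local existence theorem were obtained in \cite{DL}; we include short proofs. For the linear decay we use the observability method, which comes from control theory \cite{Ha} and was applied to kinetic equations in \cite{Tran,HL,Lee}.

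\medskip
\noindent\textbf{Notations.} We take $\T^3=\R^3/\mathbb Z^3$; another period changes only the constants. The norms of $L^p(Z)$ and $L^p(\T^3\times Z)$ are $|\cdot|_p$ and $\|\cdot\|_{L^p}$, and $(\cdot,\cdot)$ is the inner product of $L^2(Z)$. Pointwise inequalities hold almost everywhere. Constants $C$ depend only on $\alpha,\beta,\delta,C_B$, and further dependence is shown by a subscript. The function $\br z^{-k}$ is integrable on $Z$ exactly when $k>5$. In particular, $|f|_2\le C_k|\br\cdot^kf|_\infty$ for $k>5/2$.

\section{Preliminaries}

\subsection{Pointwise estimates on the nonlinear terms}
The definition of $\Phi$ gives
\begin{equation}\label{Phi}
\sqrt\Phi\le\br z\br{z_*},\qquad \br z\le\br{z_*}+3\sqrt\Phi .
\end{equation}
By the first inequality, $|\ell(g)|\le C\br z^{2-\alpha}|g|_2$. By the second, $\br z\le7\sqrt\Phi$ whenever $|v_*|\le1\le I_*\le2$. Hence there is $\nu_0>0$ such that
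\begin{equation}\label{loss}
\nu_0\le\nu_0\br z^{2-\alpha}\le\nu\le C\br z^{2-\alpha},\qquad |\ell(g)|\le C\nu\,|g|_2 .
\end{equation}

\begin{lemma}\label{gain}
For functions $f,g$ on $Z$ and $k\ge0$,
\begin{align}
|\Gamma_+(f,g)(z)|&\le C\br z^{-1/2}|f|_2\,|g|_\infty,\label{G1}\\
\br z^k|\Gamma_+(f,g)(z)|&\le C_k\br z^{-1/2}\Big(|f|_2\,|\br\cdot^kg|_\infty+|g|_2\,|\br\cdot^kf|_\infty\Big).\label{G2}
\end{align}
In particular,
\begin{equation}\label{G3}
w|\Gamma_+(f,f)|\le C|wf|_\infty|f|_2,\qquad |\Gamma(f,f)|\le C\br z^{2-\beta}|wf|_\infty|f|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=\delta/4-1/2\ge0$, and introduce the finite measure $d\sigma:=(1-R)R^{1/2}d\omega\,dR\,dr$. By \eqref{coll} and the conservation of energy,
\[
d\mu=\Big(\frac{I'I'_*}{\Phi^2}\Big)^{2a}d\sigma,\qquad \sqrt{M'M'_*}=\Big(\frac{I'I'_*}{II_*}\Big)^{a}\sqrt{MM_*}.
\]
Therefore
\begin{equation}\label{Gform}
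\Gamma_+(f,g)=\int B\sqrt{M_*}\,\Big(\frac{II_*I'I'_*}{\Phi^4}\Big)^af'g'_*\,d\sigma\,dz_* .
\end{equation}
The fraction is at most $1$, because each internal energy is at most $\Phi$.

Fix $z$ and $z_*$. The pair $(\sqrt{R\Phi},\omega)$ gives polar coordinates for $v'$ about $(v+v_*)/2$, and for fixed $R$ the energy $I'$ is linear in $r$. So $(\omega,R,r)\mapsto z'$ is one-to-one, and
\[
dv'\,dI'=\tfrac12\Phi^{3/2}R^{1/2}\,dR\,d\omega\cdot(1-R)\Phi\,dr=\tfrac12\Phi^{5/2}\,d\sigma .
\]
The same holds for $z'_*$. By the Cauchy--Schwarz inequality, $\int|f'g'_*|\,d\sigma\le C\Phi^{-5/4}|f|_2|g|_\infty$. Now put $q:=\alpha+\frac12\in[\frac12,\frac52)$, so that $B\Phi^{-5/4}=C_B\Phi^{-q/2}$. From \eqref{Phi} and $2\sqrt\Phi\ge|v-v_*|$,
\[
\br z^q\int_Z\Phi^{-q/2}\sqrt{M_*}\,dz_*\le\int_Z\Big(3+\frac{2\br{z_*}}{|v-v_*|}\Big)^q\sqrt{M_*}\,dz_*\le C,
\]
since $q<3$. This proves \eqref{G1}.

The conservation of energy gives $\br z^k\le C_k(\br{z'}^k+\br{z'_*}^k)$. Inserting this in \eqref{Gform}, we get
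\[
\br z^k|\Gamma_+(f,g)|\le C_k\Gamma_+(|f|,\br\cdot^k|g|)+C_k\Gamma_+(|g|,\br\cdot^k|f|),
\]
and \eqref{G2} follows from \eqref{G1}. Finally, \eqref{G2} and \eqref{loss} imply \eqref{G3}.
\end{proof}

\subsection{The operator $K$}
Let $P$ be the orthogonal projection of $L^2(Z)$ onto the span of $\sqrt M$, $v_i\sqrt M$ $(i=1,2,3)$ and $(|v|^2/2+I)\sqrt M$. The usual symmetrization with (P1) shows that $P\Gamma(f,f)=0$ for bounded $wf$, that $L$ is symmetric, and that
\begin{equation}\label{form}
(Lg,g)=\frac14\int(\phi+\phi_*-\phi'-\phi'_*)^2\,d\Lambda,\qquad\phi:=g/\sqrt M .
\end{equation}
Thus $L\ge0$, and by (P2) the null space of $L$ is the range of $P$.

\begin{lemma}\label{Klem}
For $k>5/2$ we have
\begin{gather}
|Kf|_\infty\le C|f|_2,\qquad \br z^k|Kf(z)|\le C_k\br z^{-1/2}|\br\cdot^kf|_\infty,\label{K1}\\
|wKf|_\infty\le\frac{\nu_0}2|wf|_\infty+C|f|_2 .\label{K2}
\end{gather}
Moreover, $K$ is compact on $L^2(Z)$, and whenever $\sqrt\nu g\in L^2(Z)$,
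\begin{equation}\label{gap}
C^{-1}|(1-P)g|_2^2\le(Lg,g)\le C|\sqrt\nu g|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{K1}, take $g=\sqrt M$ in \eqref{G1} and \eqref{G2}, and bound $\sqrt M\ell(f)$ by \eqref{loss}. For \eqref{K2}, use the second bound of \eqref{K1} where $C_\beta\br z^{-1/2}\le\nu_0/2$, and the first on the remaining bounded set.

The last two assertions are due to Bernhoff \cite{Be}, but they also follow from \eqref{G1}. The operator $f\mapsto\sqrt M\ell(f)$ has the square integrable kernel $CB\sqrt{MM_*}$, so it is compact. Let $K_+f:=\Gamma_+(f,\sqrt M)$. By \eqref{G1}, $K_+$ maps $L^2$ boundedly into $L^\infty$, so $\mathbf 1_{\{\br z\le N\}}K_+$ is Hilbert--Schmidt for every $N$. Also $K_+1=\Gamma_+(\sqrt M,1)\le C\br z^{-1/2}$ by \eqref{G1}, and $|K_+f|^2\le K_+1\cdot K_+(f^2)$ by the Cauchy--Schwarz inequality. Since $K_+$ is symmetric by (P1),
\[
\int_{\br z>N}|K_+f|^2dz\le\frac C{\sqrt N}\int_ZK_+(f^2)\,dz=\frac C{\sqrt N}\int_Zf^2\,K_+1\,dz\le\frac C{\sqrt N}|f|_2^2 .
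\]
Hence $K$ is compact. By Weyl's theorem, the essential spectrum of the self-adjoint operator $L=\nu-K\ge0$ lies in $[\nu_0,\infty)$. So $0$ is an isolated point of its spectrum, which gives the lower bound in \eqref{gap}. The upper bound holds because $K$ is bounded.
\end{proof}

\subsection{Linear $L^2$ decay}
Since $K$ is bounded, $-v\cdot\nabla_x-L$ generates a semigroup $S(t)$ on $L^2(\T^3\times Z)$. Let $\cH_0$ be the subspace of those $g$ for which $\int_{\T^3}Pg\,dx=0$. Condition \eqref{laws} says that $f_0\in\cH_0$.

\begin{lemma}\label{linear}
There is $\lambda>0$ such that $\|S(t)g_0\|_{L^2}\le Ce^{-\lambda t}\|g_0\|_{L^2}$ for all $g_0\in\cH_0$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $U(t)g_0(x,z):=g_0(x-tv,z)$ be the free transport. We first prove the following form of the $L^2$ averaging lemma (compare \cite{GLPS}):
\begin{equation}\label{free}
\int_0^\infty\|PU(t)g_0\|_{L^2}^2\,dt\le C_1\|g_0\|_{L^2}^2 .
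\end{equation}
Let $\chi$ belong to an orthonormal basis of the range of $P$, and let $\hat g_0(n,z)$, $n\in\mathbb Z^3$, be the Fourier coefficients of $g_0$ in $x$. The zeroth coefficient of $(U(t)g_0,\chi)$ vanishes, because $g_0\in\cH_0$. For $n\ne0$, write $v=s\,n/|n|+v_\perp$ with $v_\perp\perp n$. The $n$th coefficient is then
\[
\int_\R e^{-2\pi it|n|s}\psi_n(s)\,ds,\qquad \psi_n(s):=\int\hat g_0(n,z)\chi(z)\,dv_\perp dI .
\]
By Plancherel's theorem, its squared modulus has integral $|n|^{-1}\int|\psi_n|^2ds$ over $t\in\R$. This is at most $C|\hat g_0(n,\cdot)|_2^2$, since $|n|\ge1$ and $\int\chi^2dv_\perp dI\le C$. Summing over $n$ and $\chi$ gives \eqref{free}.

Now let $g(t):=S(t)g_0$ and $D(t):=\int_{\T^3}(Lg,g)\,dx$. Along characteristics, $(\p_t+v\cdot\nabla_x)g+\nu g=Kg$. Multiplying by $g$ and integrating, we find that $\sqrt\nu g$ is square integrable on bounded time intervals and that
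\begin{equation}\label{energy}
\|g(T)\|_{L^2}^2+2\int_0^TD(t)\,dt=\|g_0\|_{L^2}^2 .
\end{equation}
Multiplying by $\chi$ instead shows that $g(t)\in\cH_0$. The same equation gives
\[
Pg(t)=PU(t)g_0-\int_0^tPU(t-s)Lg(s)\,ds .
\]
The integrand has $L^2$ norm at most $C\sqrt{D(s)}$. Indeed, for $\varphi\in L^2(\T^3\times Z)$, the Cauchy--Schwarz inequality for the form \eqref{form} and the upper bound in \eqref{gap} give
\[
\Big|\int_{\T^3}\big(Lg(s),U(s-t)P\varphi\big)\,dx\Big|\le C\sqrt{D(s)}\,\|\sqrt\nu P\varphi\|_{L^2}\le C\sqrt{D(s)}\,\|\varphi\|_{L^2}.
\]
Therefore, by \eqref{free}, \eqref{energy} and the lower bound in \eqref{gap},
\[
T\|g(T)\|_{L^2}^2\le\int_0^T\Big(\|Pg\|_{L^2}^2+\|(1-P)g\|_{L^2}^2\Big)dt\le2C_1\|g_0\|_{L^2}^2+2C_T\int_0^TD(t)\,dt .
\]
Take $T=4C_1$ and eliminate the last integral with \eqref{energy}. We obtain
\[
\|g(T)\|_{L^2}^2\le\frac{2C_1+C_T}{4C_1+C_T}\,\|g_0\|_{L^2}^2 .
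\]
So $S(T)$ is a strict contraction of $\cH_0$, and iteration proves the lemma.
\end{proof}

\subsection{Relative entropy}
\begin{lemma}\label{entropy}
For all $M_0,\eta>0$ there is $\varepsilon>0$ such that the conditions $F_0\ge0$, $\|wf_0\|_{L^\infty}\le M_0$ and $\cE(F_0)\le\varepsilon$ imply $\|f_0\|_{L^2}\le\eta$.
\end{lemma}

\begin{proof}
From $\ln s\ge2(1-s^{-1/2})$ we get $s\ln s-s+1\ge(\sqrt s-1)^2$. Hence $\|\sqrt{F_0}-\sqrt M\|_{L^2}^2\le\cE(F_0)$. Let $\kappa>0$. Where $\sqrt M\ge\kappa$ we have $F_0/M\le1+M_0/\kappa$, and so
\[
f_0^2=\big(1+\sqrt{F_0/M}\big)^2\big(\sqrt{F_0}-\sqrt M\big)^2\le(4+2M_0/\kappa)\big(\sqrt{F_0}-\sqrt M\big)^2 .
\]
It follows that
\[
\|f_0\|_{L^2}^2\le(4+2M_0/\kappa)\,\varepsilon+M_0^2\int_{\{\sqrt M<\kappa\}}w^{-2}\,dz .
\]
The last integral tends to $0$ with $\kappa$. It remains to choose first $\kappa$ and then $\varepsilon$.
\end{proof}

\section{A priori estimate}

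Set $\vartheta:=\min\{\lambda/2,\nu_0/4\}$. In this section $f$ is a mild solution on $[0,T]$ with $F\ge0$, $f_0\in\cH_0$ and $\|wf_0\|_{L^\infty}\le M_0$. We write
\[
\rho(t,x):=|f(t,x,\cdot)|_2,\qquad H(t):=\|wf(t)\|_{L^\infty}.
\]
No constant below depends on $T$.

\subsection{$L^\infty_xL^2_z$ estimate}
\begin{lemma}\label{rho}
Assume that
\begin{equation}\label{boot}
H(t)\le\bar Me^{-\vartheta t},\qquad0\le t\le T .
\end{equation}
Then, with $C_2:=|w^{-1}|_2$,
\begin{equation}\label{rhobound}
\rho(t,x)\le\Big(C_2M_0+C_{\bar M}\|f_0\|_{L^2}^{1/2}\Big)e^{-\vartheta t},\qquad0\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We estimate the $L^2$ norm. By \eqref{G3}, $\|\Gamma(f,f)(s)\|_{L^2}\le CH(s)\|f(s)\|_{L^2}$. Since $K$ is bounded on $L^2$, \eqref{mild} is equivalent to
\[
f(t)=S(t)f_0+\int_0^tS(t-s)\Gamma(f,f)(s)\,ds .
\]
Both $f_0$ and $\Gamma(f,f)(s)$ lie in $\cH_0$. So Lemma \ref{linear} and \eqref{boot} give
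\[
e^{\lambda t}\|f(t)\|_{L^2}\le C\|f_0\|_{L^2}+C\bar M\int_0^te^{-\vartheta s}\,e^{\lambda s}\|f(s)\|_{L^2}\,ds .
\]
By Gr\"onwall's inequality,
\begin{equation}\label{L2}
\|f(t)\|_{L^2}\le C_{\bar M}\,e^{-2\vartheta t}\|f_0\|_{L^2}.
\end{equation}

\textbf{Step 2.} Let $J:=Kf+\Gamma(f,f)$. By \eqref{K1} and \eqref{G3}, we have both $|J|\le C_{\bar M}\rho$ and $|J|\le C_{\bar M}\br z^{2-\beta}$. Multiplying these two bounds and integrating in $I$, we get
\[
\int_Z|J(s,x-\tau v,z)|^2\,dz\le C_{\bar M}\int_{\R^3}(1+|v|)^{4-\beta}\rho(s,x-\tau v)\,dv,\qquad\tau>0 .
\]
When $v$ runs over a unit lattice cube $\mathcal Q$, the point $y=x-\tau v$ runs over a cube of side $\tau$, which covers $\T^3$ at most $(1+\tau)^3$ times. Thus
\[
\int_{\mathcal Q}\rho(s,x-\tau v)\,dv\le\Big(\int_{\mathcal Q}\rho(s,x-\tau v)^2\,dv\Big)^{1/2}\le(1+\tau^{-1})^{3/2}\|f(s)\|_{L^2}.
\]
Since $\beta-4>3$, we can sum over the cubes and obtain
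\begin{equation}\label{disp}
\Big(\int_Z|J(s,x-\tau v,z)|^2\,dz\Big)^{1/2}\le C_{\bar M}(1+\tau^{-1})^{3/4}\|f(s)\|_{L^2}^{1/2}.
\end{equation}
Now take the $L^2(Z)$ norm of \eqref{mild}. Minkowski's inequality, \eqref{disp} and \eqref{L2} yield
\[
\rho(t,x)\le C_2M_0e^{-\nu_0t}+C_{\bar M}\|f_0\|_{L^2}^{1/2}\,e^{-\vartheta t}\int_0^\infty e^{-(\nu_0-\vartheta)\tau}(1+\tau^{-1})^{3/4}\,d\tau .
\]
The last integral is finite, and \eqref{rhobound} follows.
\end{proof}

\subsection{$L^\infty$ estimate}
\begin{lemma}\label{sup}
There is a constant $C_3\ge1$ such that, if $A\ge M_0$ and $\rho(t,x)\le Ae^{-\vartheta t}$ on $[0,T]\times\T^3$, then
\[
H(t)\le C_3Ae^{C_3A}e^{-\vartheta t},\qquad0\le t\le T .
\]
\end{lemma}

\begin{proof}
We have $\cR(f)\ge0$ because $F\ge0$, and $\cR(f)\ge\nu(1-C\rho)$ by \eqref{loss}. Hence
\[
\cR(f)\ge\nu\max\{0,1-C\rho\}\ge\nu_0(1-C\rho).
\]
Put $b(t):=CAe^{-\vartheta t}$ with $C$ large. The last inequality, \eqref{K2} and \eqref{G3} give
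\[
\cR(f)\ge\nu_0-b(t),\qquad w\,|Kf+\Gamma_+(f,f)|\le\Big(\frac{\nu_0}2+b(t)\Big)H(t)+b(t).
\]
Integrating \eqref{RE} along characteristics, we find
\[
H(t)\le Ae^{-\int_0^t(\nu_0-b)}+\int_0^te^{-\int_s^t(\nu_0-b)}\Big[\Big(\frac{\nu_0}2+b(s)\Big)H(s)+b(s)\Big]ds .
\]
Gr\"onwall's inequality, applied to $H(t)e^{\int_0^t(\nu_0-b)}$, now yields
\[
H(t)\le e^{2\int_0^\infty b}\Big(Ae^{-\nu_0t/2}+\int_0^te^{-\nu_0(t-s)/2}\,b(s)\,ds\Big).
\]
This proves the lemma, since $\int_0^\infty b=CA/\vartheta$ and $\vartheta\le\nu_0/4$.
\end{proof}

\section{Local-in-time existence in $L^\infty$}

The next lemma is \cite[Theorem 1.1]{DL}. With Lemma \ref{gain}, the usual positivity-preserving iteration takes only a few lines.

\begin{lemma}\label{local}
There is $c>0$ with the following property. If $F_0\ge0$ and $m:=\|wf_0\|_{L^\infty}<\infty$, then there is a mild solution on $[0,c/(1+m)]$ with $F\ge0$ and $\|wf(t)\|_{L^\infty}\le2m$. On any time interval, a mild solution with $F\ge0$ is the only mild solution with its initial value.
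\end{lemma}

\begin{proof}
Let $X$ be the set of functions $f$ on $[0,c/(1+m)]\times\T^3\times Z$ with $F=M+\sqrt Mf\ge0$ and $\sup_t\|wf(t)\|_{L^\infty}\le2m$. Put $\|f\|_*:=\|\br z^{\beta-2}f\|_{L^\infty}$. Then $X$ is complete for the distance $\sup_t\|f_1(t)-f_2(t)\|_*$. For $f\in X$, define $g$ by solving, along characteristics,
\[
\big(\p_t+v\cdot\nabla_x+\cR(f)\big)g=Kf+\Gamma_+(f,f),\qquad g(0)=f_0 .
\]
The function $G=M+\sqrt Mg$ satisfies $(\p_t+v\cdot\nabla_x+\cR(f))G=Q_+(F,F)\ge0$, so $G\ge0$. Since $\cR(f)\ge0$, \eqref{K1} and \eqref{G3} give $\|wg(t)\|_{L^\infty}\le m+Ct\,m(1+m)$. Thus $g\in X$ if $c$ is small.

Let $f_1,f_2\in X$ have images $g_1,g_2$, and let $d:=f_1-f_2$. Then
\[
\big(\p_t+v\cdot\nabla_x+\cR(f_1)\big)(g_1-g_2)=Kd+\Gamma_+(f_1+f_2,d)-g_2\,\ell(d).
\]
We apply \eqref{K1} and \eqref{G2} with $k=\beta-2$, and \eqref{loss} with $\br z^{\beta-2}\nu\le Cw$. As $|d|_2\le C\|d\|_*$, this gives
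\[
\|(g_1-g_2)(t)\|_*\le C(1+m)\int_0^t\|d(s)\|_*\,ds .
\]
So $f\mapsto g$ is a contraction for small $c$, and its fixed point is the required solution. The last estimate uses only $\cR(f_1)\ge0$ and the weighted bounds. It therefore applies to two mild solutions $f_i=g_i$ with the same initial value and $F_1\ge0$, with $m$ replaced by a bound for both. Gr\"onwall's inequality then gives uniqueness.
\end{proof}

\section{Global-in-time existence in $L^\infty$}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
A:=(C_2+1)M_0,\qquad\bar M:=4C_3Ae^{C_3A}.
\]
By Lemma \ref{entropy}, we can choose $\varepsilon=\varepsilon(M_0)$ so that $C_{\bar M}\|f_0\|_{L^2}^{1/2}\le M_0$ in \eqref{rhobound}. Lemmas \ref{rho} and \ref{sup} then show that a mild solution with $F\ge0$ which satisfies \eqref{boot} on $[0,T]$ in fact satisfies
\begin{equation}\label{improved}
H(t)\le\tfrac14\bar Me^{-\vartheta t},\qquad0\le t\le T .
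\end{equation}

Let $t_0:=\min\{c/(1+\bar M),(\ln2)/\vartheta\}$. We show by induction on $n$ that such a solution exists on $[0,nt_0]$ and satisfies \eqref{improved}. For $n=0$ this holds because $M_0\le\bar M/4$. Suppose that it holds for $n$. Lemma \ref{local}, applied at time $nt_0$, extends the solution to $[0,(n+1)t_0]$ with $F\ge0$. On the new interval,
\[
H(t)\le2H(nt_0)\le\tfrac12\bar Me^{-\vartheta nt_0}\le\bar Me^{-\vartheta t}.
\]
So \eqref{boot} holds on $[0,(n+1)t_0]$, and therefore so does \eqref{improved}.

The solution is thus global, and \eqref{improved} holds for all $t\ge0$. This is the stated decay estimate. Uniqueness is part of Lemma \ref{local}.
\end{proof}

\begin{remark}
The theorem remains true for $\beta>9/2$. Apart from Step 2 of Lemma \ref{rho}, we used only $\beta-2>5/2$. In that step, choose $\theta\in(0,\frac12]$ with $2(1-\theta)(\beta-2)>5$, and combine the two bounds on $J$ as $|J|\le C_{\bar M}\br z^{(1-\theta)(2-\beta)}\rho^\theta$. By H\"older's inequality on each cube, the right side of \eqref{disp} becomes $C_{\bar M}(1+\tau^{-1})^{3\theta/2}\|f(s)\|_{L^2}^\theta$. The proof then continues with $\vartheta=\min\{\theta\lambda,\nu_0/4\}$, with the rate $\lambda$ kept in \eqref{L2}, and with $\|f_0\|_{L^2}^\theta$ in \eqref{rhobound}.
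\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} N.~Bernhoff.
\newblock Linearized Boltzmann collision operator: II. Polyatomic molecules modeled by a continuous internal energy variable.
\newblock {\em Kinet. Relat. Models}, 16(6):828--849, 2023.

\bibitem{BL} C.~Borgnakke and P.~S. Larsen.
\newblock Statistical collision model for Monte Carlo simulation of polyatomic gas mixture.
\newblock {\em J. Comput. Phys.}, 18(4):405--420, 1975.

\bibitem{BDLP} J.-F. Bourgat, L.~Desvillettes, P.~Le~Tallec, and B.~Perthame.
\newblock Microreversible collisions for polyatomic gases and Boltzmann's theorem.
\newblock {\em European J. Mech. B Fluids}, 13(2):237--254, 1994.

\bibitem{BST} S.~Brull, M.~Shahine, and P.~Thieullen.
\newblock Fredholm property of the linearized Boltzmann operator for a polyatomic single gas model.
\newblock {\em Kinet. Relat. Models}, 17(2):234--252, 2024.

\bibitem{DHWY} R.~Duan, F.~Huang, Y.~Wang, and T.~Yang.
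\newblock Global well-posedness of the Boltzmann equation with large amplitude initial data.
\newblock {\em Arch. Ration. Mech. Anal.}, 225(1):375--424, 2017.

\bibitem{DKL} R.~Duan, G.~Ko, and D.~Lee.
\newblock The Boltzmann equation with a class of large-amplitude initial data and specular reflection boundary condition.
\newblock {\em J. Stat. Phys.}, 190(12):Paper No. 189, 2023.

\bibitem{DL} R.~Duan and Z.~Li.
\newblock Global bounded solutions to the Boltzmann equation for a polyatomic gas.
\newblock {\em Internat. J. Math.}, 34(7):Paper No. 2350036, 2023.

\bibitem{DW} R.~Duan and Y.~Wang.
\newblock The Boltzmann equation with large-amplitude initial data in bounded domains.
\newblock {\em Adv. Math.}, 343:36--109, 2019.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame, and R.~Sentis.
\newblock Regularity of the moments of the solution of a transport equation.
\newblock {\em J. Funct. Anal.}, 76(1):110--125, 1988.

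\bibitem{Guo} Y.~Guo.
\newblock Decay and continuity of the Boltzmann equation in bounded domains.
\newblock {\em Arch. Ration. Mech. Anal.}, 197(3):713--809, 2010.

\bibitem{HL} D.~Han-Kwan and M.~L\'eautaud.
\newblock Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium.
\newblock {\em Ann. PDE}, 1:Art. 3, 2015.

\bibitem{Ha} A.~Haraux.
\newblock Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps.
\newblock {\em Portugal. Math.}, 46(3):245--258, 1989.

\bibitem{KK} J.-I. Kim and G.~Ko.
\newblock Asymptotic behavior of large-amplitude solutions to the Boltzmann equation with soft interactions in $L^p_vL^\infty_x$ spaces.
\newblock arXiv:2603.11903, 2026.

\bibitem{KLS} G.~Ko, M.-S. Lee, and S.-J. Son.
\newblock Global well-posedness for the multi-species Boltzmann equation with large amplitude initial data.
\newblock arXiv:2605.10138, 2026.

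\bibitem{KS} G.~Ko and S.-J. Son.
\newblock Global stability of the Boltzmann equation for a polyatomic gas with initial data allowing large oscillations.
\newblock arXiv:2407.13192, 2024.

\bibitem{Lee} D.~Lee.
\newblock Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations.
\newblock arXiv:2611.23902, 2026.

\bibitem{Tran} M.-B. Tran.
\newblock Convergence to equilibrium of some kinetic models.
\newblock {\em J. Differential Equations}, 255(3):405--440, 2013.

\bibitem{Ukai} S.~Ukai.
\newblock On the existence of global solutions of mixed problem for non-linear Boltzmann equation.
\newblock {\em Proc. Japan Acad.}, 50(3):179--184, 1974.

\end{thebibliography}

\end{document}
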